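# High-Rate Distillation of CS and CCZ States via Multiplicative Orbits in Binary Extension Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Gong, Pattison, Rall and Wills recently used codes over $\mathbb F_4$ and $\mathbb F_8$ to distill CS and CCZ states from noisy copies of themselves. Their best input-to-output ratios are $5.25$ for CS at distance 3, $6$ for CCZ at distance 3, and $8$ for CCZ at distance 4. We lower all three by grouping the inputs into orbits of the multiplicative group of the field. We obtain $120\,\mathrm{CS}\to32\,\mathrm{CS}$ and $64\,\mathrm{CCZ}\to15\,\mathrm{CCZ}$ at distance 3, and $112\,\mathrm{CCZ}\to20\,\mathrm{CCZ}$ at distance 4. The ratios are $3.75$, $4.27$ and $5.6$, and each protocol fits on 75 logical qubits. For $k$ outputs, we show that $3k+O(\log k)$, $3k+O(\log^2k)$ and $\frac72k+O(\log k)$ inputs suffice for the three tasks, respectively.

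In the cost model of Gong et al., we prove error bounds and give five distillation tasks on which production per unit time rises by 19% to 52%. One of these schemes produces 15 CCZ states from 256 $T$ states with fourth-order error suppression.

## 1 Introduction

### 1.1 Overview

Magic state distillation [BK05, BH12] uses Clifford operations and postselection to turn $n$ noisy resource states into $k$ better ones. A protocol has *distance* $d$ if every fault pattern on fewer than $d$ input states is detected or harmless. A faulty input may have errors on several of its qubits. We call $n/k$ the *overhead*.

Gong, Pattison, Rall and Wills [GPRW26] treat CS as a gate on one $\mathbb F_4$ qudit and CCZ as a gate on one $\mathbb F_8$ qudit. At distance 2 they give infinite families. At distances 3 and 4 their highest-rate protocols are isolated examples found by search, and they ask for a geometric understanding that extends to longer codes. We supply one, based on three observations.

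1. **Orbits cancel the difficult terms.** Take a block of inputs indexed by $t\in\mathbb F_q^\times$, and let each variable enter through a fixed power of $t$. With suitable powers, all cubic terms involving two logical variables and one check variable vanish within the block. A block of three CS inputs then carries one output, and a block of seven CCZ inputs carries two.
2. **The remaining conditions are linear.** The other mixed terms give linear equations on the logical variables. For the orbit blocks, their number is logarithmic in the number of blocks.
3. **Linear conditions are cheap.** CS and CCZ become Clifford on any proper binary subspace of the field. Giving up one output therefore frees one or two bits with which to solve the equations.

For example, the 64 points of $\mathbb F_8^2$ consist of the origin and nine orbits. The orbits carry 18 candidate outputs, subject to six binary equations. Solving these costs three outputs, and leaves a $64\to15$ protocol for CCZ at distance 3.

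### 1.2 Relation to Prior Work

The closest work is [GPRW26]. We use its description of the two gates, its circuit model and its benchmark. Its $4\,\mathrm{CS}\to\mathrm{CS}$ and $8\,\mathrm{CCZ}\to2\,\mathrm{CCZ}$ protocols are each built on one orbit. Its $9\to1$ and $16\to2$ CCZ protocols place one output on each of one or two projective lines. Our additions are the choices of powers that allow many orbits to share a few checks, with two CCZ outputs per orbit, and the method for solving the resulting equations. Cubic conditions modulo Clifford corrections go back to [BH12, CH17], and the $\mathbb F_8$ gate is the $U_7$ gate of [WHY24].

Binary triorthogonal codes also distill CCZ from CCZ [PR13], and CS from CS. The punctured Reed–Muller codes $[[109,19,3]]$, $[[863,161,3]]$ and $[[872,152,4]]$ of [HH18] have overheads $5.74$, $5.36$ and $5.74$. The recent matrix product code $[[105,15,3]]$ of [DCE+26] has overhead $7$. Our $64\to15$ and $112\to20$ protocols have lower overhead than these codes at the corresponding distances.

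Asymptotically good codes [WHY24, San26] address the regime of growing distance. The classification in [WJS26] and the bounds in [BM26] concern small protocols with $T$ inputs.

### 1.3 Results

#### 1.3.1 Catalogue of Protocols

**Theorem 1.1.** *The protocols in Table 1 exist. In addition, for every $k\ge2$ there are protocols with $k$ outputs and $O(\log k)$ check qubits that distill*

1. *CS at distance 3 from $3k+O(\log k)$ CS states;*
2. *CCZ at distance 3 from $3k+O(\log^2k)$ CCZ states;*
3. *CCZ at distance 4 from $\frac72k+O(\log k)$ CCZ states.*

| State | Distance | $n\to k$ | Overhead | Logical qubits | Source |
|---|---|---|---|---|---|
| CS | 3 | *$21\to4$* | *5.25* | *14* | *[GPRW26]* |
| CS | 3 | $48\to10$ | 4.80 | 28 | Con. 4.1 |
| CS | 3 | $64\to15$ | 4.27 | 38 | Con. 4.1 |
| CS | 3 | $120\to32$ | **3.75** | 74 | Con. 4.1 |
| CS | 3 | $256\to77$ | 3.32 | 164 | Con. 4.1 |
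| CCZ | 3 | *$24\to4$* | *6.00* | *21* | *[GPRW26]* |
| CCZ | 3 | $40\to7$ | 5.71 | 30 | Con. 4.2 |
| CCZ | 3 | $45\to9$ | 5.00 | 36 | Con. 4.2 |
| CCZ | 3 | $64\to15$ | **4.27** | 54 | Con. 4.2 |
| CCZ | 3 | $512\to141$ | 3.63 | 435 | Con. 4.2 |
| CCZ | 4 | *$64\to8$* | *8.00* | *39* | *[GPRW26]* |
| CCZ | 4 | $70\to10$ | 7.00 | 45 | Con. 4.5 |
| CCZ | 4 | $112\to20$ | **5.60** | 75 | Con. 4.6 |
| CCZ | 4 | $140\to28$ | 5.00 | 102 | Con. 4.5 |

*Table 1. New protocols, each group headed by the lowest-overhead entry in the catalogue of [GPRW26]. Bold marks our lowest overhead within the 75-qubit limit of that paper's benchmark.*

#### 1.3.2 Spacetime Footprints for Distillation Tasks

We use the *time rate* of [GPRW26], the expected number of accepted outputs per unit time. Injecting a $T$ state takes one unit and injecting a CS state takes two. Each injected qubit has an independent $Z$ error with probability $p$. In this model our CS protocols suppress errors to fourth order, although their distance is 3.

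| Task | $p$ | Target error | Earlier rate | New scheme | Error at most | Qubits | Rate at least |
|---|---|---|---|---|---|---|---|
| CS→CS | $10^{-3}$ | $10^{-7}$ | 0.0858 | $64\to15$ | $8.6\cdot10^{-8}$ | 38 | **0.102** |
| CS→CS | $10^{-6}$ | $10^{-18}$ | 0.0875 | $120\to32$ | $5.7\cdot10^{-19}$ | 74 | **0.133** |
| $T$→CCZ | $10^{-3}$ | $10^{-11}$ | 0.0210 | $(8T\to1)(64\to15)$ | $1.9\cdot10^{-12}$ | 58 | **0.0290** |
| $T$→CCZ | $10^{-3}$ | $10^{-15}$ | 0.0155 | $(8T\to1)(112\to18)$ | $7.3\cdot10^{-16}$ | 73 | **0.0198** |
| $T$→CCZ | $10^{-6}$ | $10^{-18}$ | 0.0450 | $(4T\to1)(64\to15)$ | $7.0\cdot10^{-19}$ | 58 | **0.0585** |

*Table 2. The earlier rate is the highest among the schemes tabulated in [GPRW26, App. D.3] that meet the target. At $p=10^{-6}$ we credit those schemes with no postselection loss. Our error bounds are for the probability that any output is wrong, so they also bound the error per output. Derivations are in Appendix A.*

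The last scheme uses $256/15<17.1$ $T$ states per CCZ state at fourth order. Concatenating the distance-2 families of [CH17] and [GPRW26] requires more than 18 at every size.

The new protocols are larger than the catalogue entries they improve on, and their error bounds are sometimes higher. We claim better overheads and time rates, but no improvement in rate per unit spacetime volume.

### 1.4 Open Questions

- Is 3 the least asymptotic overhead for CS at distance 3? The lower bound in [GPRW26, App. A.4], for $\mathbb F_4$-linear codes, is 2. We do not prove that any of our protocols is optimal.
- Can check qubits be recycled in these protocols, enough to improve the volumetric rate as well?

### 1.5 Organization

Section 2 fixes the framework. Section 3 computes the orbit sums and solves the linear conditions. Section 4 constructs the protocols and proves Theorem 1.1. Appendix A derives Table 2.

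## 2 Preliminaries

### 2.1 The two gates

Let $q=2^s\in\{4,8\}$, and let $\operatorname{tr}:\mathbb F_q\to\mathbb F_2$ be the trace. We identify an $\mathbb F_q$ qudit with $s$ qubits through a self-dual basis, which for $\mathbb F_4$ is $\{\omega,\omega^2\}$. A $Z$ error with label $e\in\mathbb F_q$ acts as $|\gamma\rangle\mapsto(-1)^{\operatorname{tr}(e\gamma)}|\gamma\rangle$.

For $q=4$, let $G$ be the CS gate. For $q=8$, let $G|\gamma\rangle=(-1)^{\gamma^7}|\gamma\rangle$. Since $\gamma^7=1$ exactly when $\gamma\ne0$, this is CCZ up to Pauli gates and a global phase. After twirling, a noisy magic state implements $G$ followed by a $Z$ error [GPRW26, Sec. 3.1].

Let $V$ be the binary vector space labelling the basis states of a register. A *form* is an $\mathbb F_2$-linear map $f:V\to\mathbb F_q$. We write $G(f)$ for the diagonal gate that gives $|v\rangle$ the phase $G$ gives $|f(v)\rangle$. If $f$ is onto, then $G(f)$ is a CNOT conjugate of $G$ and costs one magic state. The *cubic part* $[f]$ is

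- for $q=4$, the trilinear function $(v,v',v'')\mapsto\operatorname{tr}\big(f(v)f(v')f(v'')\big)$;
- for $q=8$, the Boolean function $f^7$, taken modulo functions of degree at most two.

**Lemma 2.1.** *(a) If $\sum_i[f_i]=\sum_j[g_j]$, then $\prod_iG(f_i)$ and $\prod_jG(g_j)$ differ by a diagonal Clifford gate. (b) If $f$ is not onto, then $[f]=0$.*

*Proof.* For $q=8$, a phase $(-1)^P$ with $\deg P\le2$ is Clifford, which gives (a). If $f$ is not onto, then $f^7$ depends on at most two binary linear functions, which gives (b).

For $q=4$, the identity $2b_1b_2=b_1+b_2-(b_1\oplus b_2)$ writes $G(f)$ as a product of $T^{\pm1}$ rotations on the three parities $\operatorname{tr}(\lambda f)$, $\lambda\in\mathbb F_4^\times$. A product of $T^{\pm1}$ rotations on parities $\ell_i$ is Clifford if $\sum_i\ell_i(v)\ell_i(v')\ell_i(v'')$ vanishes identically over $\mathbb F_2$ (see [CH17] or [GPRW26, Sec. 4.1]). Expanding the traces gives
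$$\sum_{\lambda\in\mathbb F_4^\times}\operatorname{tr}(\lambda\alpha)\operatorname{tr}(\lambda\alpha')\operatorname{tr}(\lambda\alpha'')=\operatorname{tr}(\alpha\alpha'\alpha''),$$
and (a) follows. For (b), $f$ takes values in some $\{0,\gamma\}$, and $\operatorname{tr}(\gamma^3)=0$. ∎

### 2.2 Distillation protocols

Take *logical variables* $z\in\mathbb F_q^k$, *check variables* $u\in\mathbb F_q^r$, and forms
$$f_i(z,u)=L_i(z)+\langle h_i,u\rangle,\qquad i=1,\dots,n.$$
Here $L_i$ is $\mathbb F_2$-linear, $h_i\in\mathbb F_q^r$ is a nonzero *check column*, and $\langle\cdot,\cdot\rangle$ is the standard bilinear product. We call the forms *admissible* if
$$\sum_{i=1}^n[f_i]=\sum_{j=1}^k[z_j].\tag{1}$$
The $L_i$ need not be $\mathbb F_q$-linear, and we will use this freedom.

**Proposition 2.2.** *Suppose the forms are admissible and any $d-1$ check columns are linearly independent over $\mathbb F_q$. Then there is an $n\to k$ protocol of distance $d$ on $s(k+r)$ logical qubits. It accepts the errors $(e_i)$ exactly when $\sum_ie_ih_i=0$.*

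*Proof.* We use the circuit of [Lit19] and [GPRW26, App. C]. Prepare all qubits in $|+\rangle$ and apply each $G(f_i)$ with one noisy state. By Lemma 2.1, a diagonal Clifford correction turns the ideal product into $\prod_jG(z_j)$. Measure the check qubits in the $X$ basis and accept if all outcomes are $+1$.

The errors contribute the phase $(-1)^{\operatorname{tr}\sum_ie_if_i}$. Its dependence on $u$ is $(-1)^{\operatorname{tr}\langle\sum_ie_ih_i,u\rangle}$, which gives the acceptance rule. No nonzero pattern on fewer than $d$ inputs is accepted. ∎

Setting a logical variable to zero preserves (1), so we may always discard outputs and their qubits.

### 2.3 Null sets

Let $A$ be a set of pairwise non-proportional nonzero vectors in $\mathbb F_q^\rho$, viewed as points of the projective space $\mathbb P^{\rho-1}$. We call $A$ *null* if
$$\sum_{\beta\in A}\beta^{\otimes3}=0\quad(q=4),\qquad\qquad\sum_{\beta\in A}\langle\beta,w\rangle^7=0\ \text{ for all }w\quad(q=8).$$
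Neither condition depends on the scaling of the vectors, and both imply $\sum_{\beta\in A}[\langle\beta,w\rangle]=0$. For $q=8$, the condition says that every hyperplane omits an even number of points of $A$.

**Lemma 2.3.** *Projective lines are null, as are symmetric differences of null sets. The whole of $\mathbb P^{\rho-1}$ is null for $\rho\ge2$. For even $\rho$, it can be partitioned into lines.*

*Proof.* For $q=4$, we have $\sum_{\tau\in\mathbb F_4}(\beta+\tau\beta')^{\otimes3}=\beta'^{\otimes3}$. For $q=8$, a hyperplane omits 0 or 8 points of a line. Both conditions are additive modulo 2. An odd number of lines pass through a fixed point, and their symmetric difference is the whole space. For the partition, regard $\mathbb F_q^\rho$ as a vector space over $\mathbb F_{q^2}$ and take its one-dimensional subspaces. ∎

**Remark 2.4.** Parity also describes the twisted three-orthogonality condition of [WHY24, GPRW26]. For a matrix $g$ over $\mathbb F_8$,
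$$\operatorname{wt}(vg)\bmod2=\sum_{a,b,c}v_a^4v_b^2v_c\sum_ig_{ai}^4g_{bi}^2g_{ci}.$$
The monomials $v_a^4v_b^2v_c$ are distinct and have degree at most 7 in each variable, so they are independent functions. The condition therefore holds exactly when every codeword $vg$ has the same weight parity as its logical part $(v_1,\dots,v_k)$. This is an instance of the polarization approach to divisible codes [War01].

## 3 Galois Qudit Gates on Multiplicative Orbits

### 3.1 Orbit sums

We use that $\sum_{t\in\mathbb F_q^\times}t^m$ is $1$ if $q-1$ divides $m$, and $0$ otherwise.

**Lemma 3.1.** *(a) For forms $a,b,x$ with values in $\mathbb F_4$,*
$$\sum_{t\in\mathbb F_4^\times}[a+tb+t^2x]=[a]+[b]+[x]+\operatorname{tr}S(a,b,x).\tag{2}$$
*Here $S(a,b,x)$ is the sum of $a(v)b(v')x(v'')$ over the six orderings of $v,v',v''$.*

*(b) For $a,b,c,x,y\in\mathbb F_8$,*
$$\sum_{t\in\mathbb F_8^\times}(a+tb+t^2c+t^3x+t^6y)^7=a^7+b^7+c^7+x^7+y^7+\operatorname{tr}\big(x^4(b^2a+a^2c)\big)+\operatorname{tr}\big(y^4(b^2c+c^2a)\big).\tag{3}$$

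*Proof.* (a) Expand the product of three factors. A term survives the sum when its three powers of $t$ add to a multiple of 3. For powers in $\{0,1,2\}$, this means they are all equal or all distinct.

(b) Write the expression in parentheses as $F=\sum_iF_it^i$. Since $F^7=F^4F^2F$, the left side is the sum of $F_i^4F_j^2F_l$ over all $i,j,l\in\{0,1,2,3,6\}$ with
$$4i+2j+l\equiv0\pmod7.$$
The solutions are closed under cyclic shifts, and the three shifts of a nonconstant solution add to a trace. Up to a shift there are three cases.

- No index lies in $\{3,6\}$. Then $4i+2j+l\in\{0,7,14\}$, which forces $i=j=l$.
- Both $i$ and $j$ lie in $\{3,6\}$. The pairs $(3,3),(6,6),(3,6),(6,3)$ force $l=3,6,4,5$ respectively. Only the two constant triples are allowed.
- Only $i$ lies in $\{3,6\}$. For $i=3$ we need $2j+l=2$, so $(j,l)$ is $(1,0)$ or $(0,2)$. For $i=6$ we need $2j+l=4$, so $(j,l)$ is $(1,2)$ or $(2,0)$.

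These are the terms of (3). ∎

The variables $a,b,c$ will be checks. In both identities, the mixed terms are $\mathbb F_2$-linear in the candidate outputs $x$ and $y$.

### 3.2 Solving the linear conditions

Consider homogeneous $\mathbb F_2$-linear equations on $x\in\mathbb F_q^M$. A *solution with loss $m$* is an $\mathbb F_2$-linear map $z\mapsto x(z)$ from $\mathbb F_q^{M-m}$ into the solution space with two properties: $M-m$ coordinates of $x$ are the coordinates of $z$, and none of the other $m$ coordinates is onto. Lemma 2.1(b) then gives
$$\sum_{j=1}^M[x_j]=\sum_{i=1}^{M-m}[z_i].\tag{4}$$

**Lemma 3.2.** *Any $m\le M$ binary equations have a solution with loss at most $m$.*

*Proof.* Impose the equations one at a time. In the current free variables, the next equation reads $\sum_i\lambda_i(z_i)=0$ with each $\lambda_i:\mathbb F_q\to\mathbb F_2$ linear. If it is nontrivial, choose $j$ and $\gamma$ with $\lambda_j(\gamma)=1$, and substitute $z_j=\gamma\sum_{i\ne j}\lambda_i(z_i)$. This solves the equation and confines $z_j$ to $\{0,\gamma\}$. Coordinates confined at earlier steps remain confined. ∎

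Over $\mathbb F_8$ a proper subspace can hold two bits, which allows a smaller loss. We use the defect form of Rado's theorem [Oxl11, Sec. 11.2]. For finite subsets $X_1,\dots,X_m$ of a vector space, the largest number of independent vectors that can be chosen from distinct sets is
$$\min_{I\subseteq\{1,\dots,m\}}\Big(\dim\operatorname{span}\bigcup_{i\in I}X_i+m-|I|\Big).$$

**Lemma 3.3.** *Let $\kappa_1,\dots,\kappa_M$ span a $D$-dimensional space over $\mathbb F_8$. The equation $\sum_jx_j^2\kappa_j=0$ has a solution with loss*

1. *3, if $D=2$ and some three $\kappa_j$ are pairwise independent;*
2. *5, if $D=3$ and among some five $\kappa_j$ any three are independent;*
3. *6, if $D=4$ and there are two triples of the $\kappa_j$ such that any three of the six vectors are independent, and the span of either triple contains no vector of the other.*

*Proof.* Let $J$ index the chosen vectors. We first check that a subspace of codimension $i$ omits at least $3i/2$ of them. For $i=1,\dots,D$, the numbers omitted are at least $(2,3)$ in case 1, $(3,4,5)$ in case 2, and $(2,4,5,6)$ in case 3. For the first entry in case 3, a hyperplane containing five of the vectors would contain one whole triple and part of the other.

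Apply Rado's theorem over $\mathbb F_2$ to the sets $\mathbb F_8\kappa_j$, $j\in J$, each listed twice. In the minimum we may assume that the two copies of a set are taken together. If the sets taken span a subspace of codimension $i$, the expression is at least $3(D-i)+2\cdot\frac{3i}{2}=3D$. So there are binary subspaces $W_j\subset\mathbb F_8$ of dimension at most two such that $\sum_{j\in J}W_j\kappa_j$ is the whole space.

Leave $x_j$ free for $j\notin J$, and solve linearly for values $x_j^2\in W_j$, $j\in J$. Squaring is an $\mathbb F_2$-linear bijection, so each of these $x_j$ lies in a proper subspace. ∎

## 4 Distillation: Protocol Constructions

Throughout this section, $\beta_1,\dots,\beta_M$ are distinct points of $\mathbb P^{\rho-1}$, the vector $w\in\mathbb F_q^\rho$ consists of check variables, and $b_j=\langle\beta_j,w\rangle$.

### 4.1 CS protocols

**Construction 4.1 (CS at $d=3$).** Let $\{\beta_1,\dots,\beta_M\}$ be null over $\mathbb F_4$, with $M>2\rho$. Use check variables $(a,w)$ and the inputs
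$$f_{j,t}=a+tb_j+t^2x_j,\qquad 1\le j\le M,\quad t\in\mathbb F_4^\times.$$
If $M$ is odd, add the input $f_0=a$. By Lemma 3.2, choose $x=x(z)$ with loss $2\rho$ so that $\sum_jx_j\beta_j=0$.

Sum (2) over $j$. The terms $[a]$ occur an even number of times, counting $f_0$, and the terms $[b_j]$ cancel because the set is null. The mixed terms give
$$\sum_jS(a,b_j,x_j)=\sum_{l=1}^\rho S\Big(a,w_l,\sum_j\beta_{jl}x_j\Big)=0.$$
By (4), the inputs are admissible. The check columns $(1,t\beta_j)$ and $(1,0)$ are distinct and have first entry 1, so they are pairwise independent. We obtain distance 3 with
$$n=3M+(M\bmod2),\qquad k=M-2\rho,\qquad r=\rho+1.$$

The following sets are null by Lemma 2.3.

| Null set | $\rho$ | $M$ | Protocol |
|---|---|---|---|
| $\mathbb P^2$ minus a line | 3 | 16 | $48\to10$ |
| $\mathbb P^2$ | 3 | 21 | $64\to15$ |
| Eight disjoint lines in $\mathbb P^3$ | 4 | 40 | $120\to32$ |
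| $\mathbb P^3$ | 4 | 85 | $256\to77$ |

### 4.2 CCZ protocols at distance three

**Construction 4.2 ($64\,\mathrm{CCZ}\to15\,\mathrm{CCZ}$ and relatives at $d=3$).** Let $A$ be a null set over $\mathbb F_8$ containing $\beta_1,\dots,\beta_M$. Use check variables $(a,w)$ and the inputs
$$f_{j,t}=a+tb_j+t^3x_j+t^6y_j,\qquad1\le j\le M,\quad t\in\mathbb F_8^\times.$$
Add the input $\langle\beta,w\rangle$ for each remaining $\beta\in A$, and the input $a$ if $M$ is odd. By (3) with $c=0$, the seventh powers of all inputs add to
$$\sum_jx_j^7+\sum_jy_j^7+\operatorname{tr}\Big(a\,\Big\langle\sum_jx_j^2\beta_j,\,w\Big\rangle^2\Big).$$
All the $y_j$ are therefore outputs. For the $x_j$, take a solution of $\sum_jx_j^2\beta_j=0$ with loss $m$. The check columns $(1,t\beta_j)$, $(0,\beta)$ and $(1,0)$ are pairwise independent. This gives distance 3 with
$$n=6M+|A|+(M\bmod2),\qquad k=2M-m,\qquad r=\rho+1.$$

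For $A=\mathbb P^1$, Lemma 3.3(1) gives $m=3$. The values $M=5,\dots,9$ yield
$$40\to7,\quad45\to9,\quad52\to11,\quad57\to13,\quad64\to15.$$
For $A=\mathbb P^2$ and $M=73$, apply Lemma 3.3(2) to five points of a conic. This gives $512\to141$.

For $A=\mathbb P^1$ the solution can be written down directly. Let $\beta_1,\beta_2,\beta_3=(1,0),(0,1),(1,1)$, and put $(\sigma,\sigma')=\sum_{j>3}x_j^2\beta_j$. In binary coordinates, let $\xi=(\sigma_1,\sigma'_2,0)$, and set
$$x_1^2=\sigma+\xi,\qquad x_2^2=\sigma'+\xi,\qquad x_3^2=\xi.$$
The equation holds, and the $j$th bit of $x_j^2$ is zero for $j=1,2,3$.

For large $k$, blocks of three inputs do better, although they impose more equations.

**Construction 4.3 (CCZ at $d=3$ with overhead tending to 3).** Let $\{\beta_1,\dots,\beta_M\}$ be null over $\mathbb F_8$, with $M>3\rho^2$. Use check variables $(w,w')$, put $b_j'=\langle\beta_j,w'\rangle$, and take the inputs
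$$x_j+b_j,\qquad x_j+b_j',\qquad x_j+b_j+b_j'.$$
Taking a second difference of $x^7=x^4x^2x$ gives
$$(x+b)^7+(x+b')^7+(x+b+b')^7=x^7+b^7+b'^7+(b+b')^7+\operatorname{tr}\big(x^4(b^2b'+b'^2b)\big).$$
After summing over $j$, the three check-only terms vanish because the set is null. The trace term vanishes if $\sum_jx_j^4\beta_{jl}^2\beta_{jl'}=0$ for all $l,l'$. These are $3\rho^2$ binary equations, to which we apply Lemma 3.2. The columns $(\beta_j,0)$, $(0,\beta_j)$ and $(\beta_j,\beta_j)$ are pairwise independent. We obtain distance 3 with
$$n=3M,\qquad k=M-3\rho^2,\qquad r=2\rho.$$

### 4.3 CCZ protocols at distance four

Identity (3) has room for a third check variable $c$, which raises the distance without lengthening the blocks.

**Proposition 4.4.** *Let $\{\beta_1,\dots,\beta_M\}$ be null over $\mathbb F_8$, with $M$ even. Suppose that*

1. *any three of the vectors $(1,t\beta_j,t^2)$, $t\in\mathbb F_8^\times$, are independent;*
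2. *the equation $\sum_jx_j^2(1,\beta_j)=0$ has a solution with loss $m$.*

*Then there is a $7M\,\mathrm{CCZ}\to2(M-m)\,\mathrm{CCZ}$ protocol of distance 4 with $r=\rho+2$.*

*Proof.* Use check variables $(a,w,c)$ and the inputs
$$f_{j,t}=a+tb_j+t^2c+t^3x_j+t^6y_j.$$
Parametrize $x$ and $y$ by two copies of the solution, in separate logical variables. Sum (3) over $j$. The check-only terms cancel because $M$ is even and the set is null. Squaring the equation in condition 2 gives $\sum_jx_j^4=0$ and $\sum_jx_j^4b_j^2=0$, and likewise for $y$. Both traces therefore vanish, and (4) gives admissibility. Condition 1 gives the distance. ∎

Put $Q(\mu,\nu)=\mu^2+\mu\nu+\nu^2$. Since $X^2+X+1$ has no root in $\mathbb F_8$, the form $Q$ vanishes only at the origin. Each line through the origin contains exactly one solution of $Q=1$.

**Construction 4.5 ($70\to10$, $140\to28$ and larger at $d=4$).** Let $H\subset\mathbb F_8^2$ consist of the nine solutions of $Q=1$ and the origin. This is a conic together with its nucleus, so it is a hyperoval: every projective line meets it in 0 or 2 points [Hir98, Ch. 8]. Choose $B\subseteq\{0,1\}^\ell$ with $|B|=g$, and take the $M=10g$ vectors
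$$\beta=(1,h,\varepsilon),\qquad h\in H,\quad\varepsilon\in B.$$
For each fixed $\varepsilon$, a hyperplane omits 0, 8 or 10 of these vectors, so the set is null.

No three points of $H\times B$ are collinear. Indeed, three such points would project to three distinct collinear points in one factor, and neither factor contains such a triple. Hence any three of the $\beta$ are independent.

Now consider a dependence among three columns $(1,t\beta,t^2)$, which contain the entries $1,t,t^2$. By the Vandermonde determinant, the coefficients belonging to each value of $t$ add to zero. A column whose $t$ occurs only once thus has coefficient zero, and the other two columns are independent. If all three values of $t$ agree, the independence of the $\beta$ applies. This proves condition 1.

The vectors $(1,\beta)$ span at most $\ell+3$ dimensions, so Lemma 3.2 gives $m\le3(\ell+3)$. Lemma 3.3 improves this in two cases.

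- For $\ell=0$, any five points of $H$ give $m=5$, and the protocol $70\to10$.
- For $B=\{0,1\}$, three points for each value of $\varepsilon$ give $m=6$, and the protocol $140\to28$.

**Construction 4.6 ($112\,\mathrm{CCZ}\to20\,\mathrm{CCZ}$ at $d=4$).** For each of the eight solutions of $Q(\mu,\nu)=1$ with $\nu\ne0$, take the two vectors
$$(\mu,\nu,0)\qquad\text{and}\qquad(\mu,0,\nu).$$
These 16 points form the symmetric difference of two lines of $\mathbb P^2$, so they are null.

The columns from the first half have the form $(1,P,0,Q(P))$ with $P\in\mathbb F_8^2$, so they lie on an elliptic quadric. A dependence among three of them would make the three points $P$ collinear. Along an affine line, $Q$ is a polynomial of degree exactly two, so the Vandermonde determinant rules this out. The same holds for the second half.

In a mixed triple, one column is alone in its half. It is the only column that is nonzero in the coordinate carrying its $\nu$, so its coefficient vanishes. The other two columns are independent. This proves condition 1.

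Taking $t=1$ shows that any three of the vectors $(1,\beta_j)\in\mathbb F_8^4$ are independent. Three from one half span a coordinate hyperplane that contains none from the other half. Lemma 3.3(3) gives $m=6$. Hence $n=112$, $k=20$ and $r=5$.

### 4.4 Proof of Theorem 1.1

The entries of Table 1 were obtained above, with footprints $s(k+r)$. It remains to choose parameters for a given $k$, discarding any surplus outputs.

For part 1, let $\rho$ be the least even integer with $(4^\rho-1)/3\ge k+2\rho$. Apply Construction 4.1 to $\lceil(k+2\rho)/5\rceil$ disjoint lines from Lemma 2.3. Then $n\le3k+6\rho+13$.

For part 2, let $\rho$ be the least even integer with $(8^\rho-1)/7\ge k+3\rho^2$. Apply Construction 4.3 to $\lceil(k+3\rho^2)/9\rceil$ disjoint lines. Then $n\le3k+9\rho^2+24$.

For part 3, let $\ell$ be least with $20\cdot2^\ell\ge k+6(\ell+3)$. Apply Construction 4.5 with $g=\lceil(k+6(\ell+3))/20\rceil$. Then $n\le\frac72k+21\ell+133$.

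In each case $\rho$ or $\ell$, and hence $r$, is $O(\log k)$. ∎

## Appendix A: Time, Space, and Error Calculations

### A.1 Error Calculations

Suppose faults occur independently, and each possible fault at a location is $\theta$ times as likely as no fault there. Let $A_w$ count the accepted patterns with $w$ faults. The fault-free pattern is accepted, so the probability of any output error, conditioned on acceptance, satisfies
$$\epsilon\le\sum_{w\ge1}A_w\theta^w.\tag{5}$$

**Lemma A.1.** *Suppose $N$ binary faults occur independently with probability $p$, their syndromes are distinct, and every accepted pattern has even weight. With $\theta=p/(1-p)$ and $(N\theta)^2<30$,*
$$\epsilon\le\frac14\binom N3\frac{\theta^4}{1-(N\theta)^2/30}.$$

*Proof.* Distinct syndromes give $A_2=0$. They also imply that any $w-1$ faults of an accepted pattern determine the last, so $A_w\le\binom N{w-1}/w$. For $w=4,6,\dots$, successive bounds on the terms of (5) have ratio at most $(N\theta)^2/30$. ∎

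**CS injection.** In Construction 4.1, the single-qubit faults on input $i$ have syndromes $\omega h_i$ and $\omega^2h_i$. These $2n$ syndromes are distinct. Each $h_i$ begins with 1, and $\operatorname{tr}\omega=\operatorname{tr}\omega^2=1$, so accepted patterns have even weight. The same effect is visible in the fourth-order error that [GPRW26] tabulates for its $16\to2$ CS protocol.

Lemma A.1 gives the leading coefficients $85{,}344$ for $N=128$ and $568{,}820$ for $N=240$. These yield the first two rows of Table 2.

**Four-$T$ preparation.** We recall the preparation of [Jon13], in the form given in [BCHK20]. On $|{+}{+}{+}\rangle$, apply $T$ to the parities $v_3$ and $v_1\oplus v_2\oplus v_3$, and $T^\dagger$ to $v_1\oplus v_3$ and $v_2\oplus v_3$. Up to normalization, the result is
$$\sum_{v_1,v_2}(-i)^{v_1v_2}|v_1,v_2\rangle\otimes H|v_1\wedge v_2\rangle.$$
Applying $HSH$ to the third qubit cancels the phase and leaves the CCZ state.

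The four faults are $Z_1^\alpha Z_2^{\alpha'}Z_3$ with $\alpha,\alpha'\in\{0,1\}$. An even number of them acts only on qubits 1 and 2, and commutes with $HSH$. An odd number leaves their product together with an extra $\mathrm{CZ}_{12}$, up to a phase. Since
$$\mathrm{CZ}_{12}=\tfrac12(I+Z_1+Z_2-Z_1Z_2),$$
twirling turns this into a uniformly random choice among the four faults. The product of a random odd-sized set of the faults is uniform as well. The twirled state is therefore described exactly by four independent binary faults, whose labels all take the value 1 under one linear functional.

In the $64\to15$ CCZ protocol, every check column begins with 1. Applying this functional to the first check shows that accepted patterns have even weight. The 256 syndromes are distinct, so Lemma A.1 gives the leading coefficient $690{,}880$. This yields the last row of Table 2.

**Eight-$T$ distillation.** The $8T\to\mathrm{CCZ}$ protocol [Eas13, Jon13, CH17] accepts the even-weight patterns, and the harmless ones form the first-order Reed–Muller code of length 8. Each of its seven nontrivial even cosets has four words of weight 2, eight of weight 4 and four of weight 6. With $\theta_0=p/(1-p)$, all seven output errors therefore have the same relative probability
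$$\theta\le4\theta_0^2(1+\theta_0^2)^2.$$
At $p=10^{-3}$, this is below $4.009\cdot10^{-6}$.

In a second stage of distance $d$, the errors on $w-d+1$ positions of an accepted pattern determine the others, given its support. Hence $A_w\le\binom nw7^{w-d+1}$. We count the leading term more carefully.

- For $64\to15$, the columns are the points of the affine plane over $\mathbb F_8$. It has 72 lines, and each collinear triple supports seven dependences. So $A_3=72\cdot\binom83\cdot7=28{,}224$. Equation (5) gives $\epsilon<1.83\cdot10^{-12}$.
- For $112\to18$, we use Construction 4.6 with two outputs discarded. A plane over $\mathbb F_8$ contains at most ten points with no three collinear [Hir98, Ch. 8]. Each triple of columns thus lies in at most seven dependent quadruples, and $A_4\le\frac{49}4\binom{112}3=2{,}792{,}020$. Equation (5) gives $\epsilon<7.3\cdot10^{-16}$.

### A.2 Time and Space Calculations

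A scheme with $N$ binary fault locations and a single acceptance test takes time $N$ and accepts with probability at least $1-Np$. Its time rate is at least $k(1-Np)/N$. This covers rows 1, 2 and 5 of Table 2.

With an eight-$T$ first stage, each first-stage run accepts with probability at least $1-8p$. The second stage accepts with probability at least $1-7n\theta$. The time rate is therefore at least
$$\frac{k(1-8p)(1-7n\theta)}{8n},$$
which covers rows 3 and 4.

Following [GPRW26], we add the footprints of the stages. We allow four qubits for either first stage, which gives the totals $4+54=58$ and $4+69=73$.
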